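\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Infinitely many self-similar pinch-off profiles\\ for the viscous slender jet equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study self-similar pinch-off in the slender jet equations
\[
h_t+vh_z+\tfrac12hv_z=0,\qquad h^2(v_t+vv_z)=(h+3h^2v_z)_z ,
\]
which model a liquid thread subject to surface tension, viscosity and inertia. We prove that there are infinitely many analytic pinch-off profiles, as predicted by Brenner, Lister and Stone in 1996. Their thinning rates accumulate at zero. The proof combines a shooting argument between two invariant regions, carried out on each side of the stagnation point, with a winding number count. The count is closed by showing that the polynomials which obstruct analyticity have a positive proportion of non-real zeros. No computer assistance is used.

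\medskip\noindent
\textbf{Short title:} Pinch-off profiles of a viscous jet.
\end{abstract}

\section{Introduction}

We consider the slender jet equations
\begin{align}\label{jet}
h_t+vh_z+\tfrac12hv_z=0,\qquad h^2(v_t+vv_z)=(h+3h^2v_z)_z
\end{align}
for the radius $h(z,t)>0$ and the axial velocity $v(z,t)$ of an axisymmetric liquid thread. We are interested in self-similar solutions whose radius vanishes at one point in finite time, and we show that there are infinitely many of them. We begin with some background on \eqref{jet}.

The system is the leading order of a long-wave expansion of the Navier--Stokes equations with a free surface \cite{ED,E93}. The first equation expresses conservation of volume. The second is the balance of momentum, in which $h+3h^2v_z$ is the sum of the capillary and viscous forces on a cross-section. Density, viscosity and surface tension have been scaled to one. For periodic solutions, Constantin, Drivas, Nguyen and Pasqualotto \cite{CDNP} proved that smoothness can only be lost if the radius tends to zero.

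Eggers \cite{E93,E95} computed a self-similar solution of \eqref{jet} whose minimal radius is about $0.0304$ times the time left until pinch-off. It has become the standard description of the last stage of drop formation \cite{E97}. Brenner, Lister and Stone \cite{BLS} then computed further solutions with the same exponents and smaller thinning rates. They argued that Eggers' solution is the first member of a countably infinite family. The stability of these solutions was studied numerically in \cite{DZSE}.

If inertia is neglected, the profile equation can be integrated and the analogous family is accessible by quadratures \cite{P95,BLS}; breakup in that model is proved in \cite{R01}. With inertia one faces a singular third order boundary value problem with two unknown parameters. As far as we know, the infinitude of its solutions has so far rested on numerical and formal evidence.

Our starting point is the method by which Cuesta, Kn\"upfer and Vel\'azquez \cite{CKV} constructed lifting solutions of the thin-film equation. They find two open invariant regions of the profile equation, obtain by connectedness an orbit that avoids both, and use integral identities to show that such an orbit has the desired behavior at infinity. In the present problem this has to be done on two half-lines at once, and the halves have to join analytically at a singular point. The singular point has resonances, a feature familiar from smooth imploding solutions of the Euler equations \cite{MRRS,BCG}. In those works the signs of high order Taylor coefficients are determined. Here we count their real zeros instead.

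\medskip
\textbf{Structure of the paper.} Section~\ref{sec-results} contains the main theorem and an outline of the argument. The proof occupies Section~\ref{sec-proof}. Two explicit integrals are estimated in the Appendix.

\section{Statement of the results}\label{sec-results}

We place the singularity at $(z,t)=(0,0)$ and look for solutions of the form
\begin{align}\label{ss}
h=|t|\,\phi(\xi),\qquad v=|t|^{-1/2}\psi(\xi),\qquad \xi=|t|^{-1/2}z\qquad (t<0).
\end{align}
With the notation $U:=\psi+\xi/2$, the equations \eqref{jet} become
\begin{align}\label{ode}
U\phi'=\phi\big(1-\tfrac12\psi'\big),\qquad
\phi^2\big(\tfrac12\psi+U\psi'\big)=(\phi+3\phi^2\psi')'.
\end{align}
The solution should have a finite, non-trivial limit as $t\to0$ for $z\ne0$. This leads to the conditions
\begin{align}\label{far}
\frac{\phi(\xi)}{\xi^2}\to a_\pm>0,\qquad \xi\psi(\xi)\to b_\pm\in\R\qquad\text{as }\xi\to\pm\infty,
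\end{align}
where $a_\pm$ and $b_\pm$ are not prescribed.

\begin{definition}[Profile]
A profile is a real analytic solution $(\phi,\psi)$ of \eqref{ode} on $\R$ which satisfies $\phi>0$ and \eqref{far}.
\end{definition}

The first equation in \eqref{ode} is equivalent to $(U\phi^2)'=\frac52\phi^2$. Hence, for any profile, $U$ has exactly one zero $\xi_0$, the \emph{stagnation point}. We call $\phi_0:=\phi(\xi_0)$ the \emph{thinning rate}. It is unchanged by the reflection $(\xi,\psi)\mapsto(-\xi,-\psi)$.

\begin{theorem}[Infinitely many profiles]\label{thm}
There is $c_0\in(0,1)$ such that for every $r\in(0,1]$ there exists a profile with
\[
c_0r\le\phi_0\le r .
\]
In particular, there are infinitely many profiles, no two of which are related by reflection.
\end{theorem}

By \eqref{ss} and \eqref{far}, this has the following consequence.

\begin{corollary}[Arbitrarily slow pinch-off]
For every $r>0$ there is an analytic self-similar solution of \eqref{jet} on $\R\times(-\infty,0)$ with $0<\min_z h(z,t)\le r|t|$. As $t\to0$, it satisfies $h\to a_\pm z^2$ and $v\to b_\pm/z$ for $\pm z>0$, where $a_\pm>0$.
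\end{corollary}

\textbf{Strategy of the proof.} The parameters are
\begin{align}\label{par}
\eps=6\phi_0,\qquad \sigma_0=\frac1\eps,\qquad k=\frac25(\sigma_0+2),\qquad \gamma=-\frac14\phi_0^{1/2}\xi_0 ,
\end{align}
so that $\phi_0=1/(15k-12)$. For given $(k,\gamma)$, a one-parameter family of solutions leaves $\xi_0$ to the right, and its members differ by multiples of $(\xi-\xi_0)^k$ to leading order. Every member that avoids two invariant regions $\Sigma_\pm$ satisfies \eqref{far} at $+\infty$. For $\gamma\le0$ and large $k$ there is exactly one such member.

This member is analytic at $\xi_0$ on the zero set of a continuous function $B(k,\gamma)$. There it can be continued to the left, and we need the continuation to avoid $\Sigma_\pm$ as well. Suppose that this never happens for $K\le k\le N$, where $K$ and $N$ are even integers. A winding number argument then forces $B(N,\cdot)$ to have at least $N/2-K-3$ negative zeros. But $B(N,\cdot)$ is an even polynomial of degree $N$, and we prove that a fixed proportion of its zeros is not real. This is a contradiction if $N/K$ is large.

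\medskip
\textbf{Discussion:} The theorem settles the prediction of \cite{BLS} that the family is infinite. It does not enumerate the family: we obtain at least one profile in each range $K\le k\le CK$, and there may be many more. Our profiles have $k\ge200$, so they differ from the one computed in \cite{E93}. We make no claim about their stability.

\section{Proof of the results}\label{sec-proof}

\subsection{Reformulation of the problem and invariant regions}

We use the mass coordinate $y=\phi_0^{-3/2}\int_{\xi_0}^\xi\phi^2$, and we write $f(y)=\phi/\phi_0$ and $D=\frac52y\frac d{dy}$. The first equation in \eqref{ode} gives
\begin{align}\label{back}
\xi=\xi_0+\phi_0^{-1/2}\int_0^yf^{-2},\qquad U=D\xi=\tfrac52\phi_0^{-1/2}yf^{-2}.
\end{align}
Thus $D=U\frac d{d\xi}$. The strain rate, the acceleration and the force are
\begin{gather*}
w:=\psi'=2-2\frac{Df}f,\qquad G:=\tfrac12\psi+Uw=(D^2-\tfrac14)\xi,\\
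\Phi:=\phi+3\phi^2w=\phi_0\big(f+\eps f(f-Df)\big).
\end{gather*}
The second equation in \eqref{ode} says that $d\Phi/dy=\phi_0^{3/2}G$. Integrating it from $0$ to $y$, we obtain the case $\delta=1$ of
\begin{align}\label{E}
f+\eps f(f-Df)=1+\eps+\gamma y+\delta\,T[f^{-2}],\qquad f(0)=1,
\end{align}
where
\[
T[S](y):=\frac{25}4y^2S(y)-\int_0^y\Big(6s+\frac y4\Big)S(s)\,ds .
\]
Conversely, a positive solution of \eqref{E} with $\delta=1$ yields a solution of \eqref{ode} through \eqref{back}. The parameter $\delta$ records scaling: if $f(y)$ solves \eqref{E}, then $f(\lambda y)$ solves it with $(\lambda\gamma,\lambda^2\delta)$ in place of $(\gamma,\delta)$. The choice $\lambda=-1$ is the reflection. It therefore suffices to study $y>0$.

For $y>0$ we set $x=\frac25\log y$, so that $D=\frac d{dx}$, and $\sigma=1/(6\phi)$. Then \eqref{ode} is the four-dimensional system
\begin{align}\label{DS}
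\xi_x=U,\quad \psi_x=Uw,\quad \sigma_x=-\tfrac12\sigma(2-w),\quad w_x=\tfrac13UG-(2-w)(w+\sigma)
\end{align}
in $\{U>0,\ \sigma>0\}$. We shall use the identities
\begin{align}\label{ids}
\begin{gathered}
G=U(w+\tfrac12)-\tfrac14\xi,\qquad U_x=U(w+\tfrac12),\qquad G_x=U(w+w^2+w_x),\\
\Phi=3\phi^2(w+2\sigma),\qquad \Phi_x=U\phi^2G .
\end{gathered}
\end{align}
Solutions of \eqref{DS} are continued up to their maximal time $x_M\le\infty$. The functions $U$ and $\sigma$ stay positive, since they satisfy linear homogeneous equations.

\begin{lemma}[The invariant regions]\label{lem-inv}
Let
\[
\Sigma_+:=\{w>2,\ G>0\},\qquad \Sigma_-:=\{w<0,\ \psi<0\}.
\]
\begin{enumerate}
\item If $w\ge2$ and $G\ge0$ at $x_1$, the solution lies in $\Sigma_+$ for $x>x_1$. If $w\le0$ and $\psi\le0$ at $x_1$, it lies in $\Sigma_-$ for $x>x_1$.
\item If $w=0$ and $w_x\ge0$ at $x_1$, then $w>0$ for $x>x_1$.
\item If $w\le2$ on $[x_1,x_M)$, then $x_M=\infty$. If $w>2$ on $[x_1,x_M)$, then the solution enters $\Sigma_+$.
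\end{enumerate}
\end{lemma}

\begin{proof}
{\it (i):} If $w\ge2$ and $G\ge0$, then $w_x\ge0$ and $G_x>0$, with $w_x>0$ as soon as $G>0$. For $\Sigma_-$, note that $\psi$ decreases while $w<0$, and that
\begin{align}\label{w0}
w_x=\tfrac16(U\psi-12\sigma)\qquad\text{at zeros of }w .
\end{align}

{\it (ii):} By \eqref{w0} we have $U\psi\ge12\sigma$ at $x_1$, and so $\psi(x_1)>0$. While $0\le w\le2$, the function $\psi$ does not decrease and
\[
(U\psi-12\sigma)_x=U\psi(w+\tfrac12)+U^2w+6\sigma(2-w)>0 .
\]
If $w_x(x_1)=0$, this gives $w_{xx}(x_1)>0$. Hence $w$ becomes positive in any case. By \eqref{w0} it cannot return to $0$ before it reaches $2$. If it reaches $2$, then $G>0$ there and (i) applies.

{\it (iii):} If $w\le2$, then $U,\xi,\psi,\sigma$ are bounded on bounded intervals. There $w_x\ge-C(1+|w|)$, so $w$ is bounded as well.

Now suppose that $w>2$ and $G<0$ on $[x_1,x_M)$. Then $10U<\xi$, whereas $dU/d\xi>\frac52$. Thus $\xi$ and $U$ are bounded. Since $U$ increases, $w<\xi/(4U)$ is also bounded, and so $x_M=\infty$. But then $U$ grows exponentially, a contradiction.
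\end{proof}

We say that a solution is of \emph{type $\pm$} if it enters $\Sigma_\pm$, and that it is \emph{critical} if it enters neither region. The two types exclude each other, and each persists under small changes of the data.

\subsection{Behavior for large $\xi$}

\begin{proposition}\label{prp-far}
A critical solution exists for all large $x$, and $\xi\to\infty$. Moreover, $\phi/\xi^2\to a$ and $\xi\psi\to b$ for some $a>0$ and $b\in\R$.
\end{proposition}

\begin{proof}
Wherever $w=2$ we have $G<0$ and hence $w_x<0$. By Lemma~\ref{lem-inv}(iii), it follows that $w<2$ eventually and that $x_M=\infty$. In particular, $\sigma$ is bounded for large $x$. By Lemma~\ref{lem-inv}(ii), $w$ eventually has a fixed sign. We claim that $\xi\to\infty$ and that, eventually,
\begin{align}\label{rough}
-1<w<2,\qquad C^{-1}\xi\le U\le C\xi .
\end{align}

{\it Case 1: $w>0$ eventually.} Then $U$ increases, so $\xi\to\infty$. Also $\frac12<dU/d\xi<\frac52$, which gives \eqref{rough}.

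{\it Case 2: $w<0$ eventually.} Then $\psi$ is positive and decreasing. Suppose that $\xi$ is bounded. Then $U$ is integrable in $x$ and $U_x\le U/2$, so $U\to0$. Since $(\log(U/\sigma^2))_x=\frac52$, also $\sigma\to0$. For large $x$ and $w\le-\frac14$ we then have
\[
w_x\ge\tfrac13U^2w+(2-w)(-w-\sigma)\ge|w| .
\]
Thus $w>-\frac14$ eventually, and $U$ increases. This contradicts $U\to0$.

Hence $\xi\to\infty$ and $U=\xi/2+O(1)$. For large $\xi$, at $w=-1$ we have $w_x\le-\frac13U^2+\frac16U\psi+3<0$. So if $w\le-1$ at some large $\xi$, this persists and $\psi\to-\infty$, which is impossible. The claim follows.

\smallskip
With $\xi$ as the independent variable, we have the two identities
\begin{align}\label{two}
G'=\tfrac13UG+H,\qquad (\psi^2+\xi\psi)'=2G,
\end{align}
where $H=w+w^2-(2-w)(w+\sigma)=O(|w|+\sigma)$. By \eqref{rough}, $G=O(\xi)$. The first identity can therefore be integrated from infinity:
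\begin{align}\label{Gint}
|G(\xi)|=\Big|\int_\xi^\infty e^{-\frac13\int_\xi^sU}H(s)\,ds\Big|\le\frac C\xi\sup_{s\ge\xi}|H(s)| .
\end{align}
So $G=O(1/\xi)$. Since $\psi+\xi\ge\xi/2$, the second identity yields $\psi=O(\xi^{-1}\log\xi)$. Then $w=(G-\psi/2)/U=O(\xi^{-2}\log\xi)$, and
\[
(\log\phi)'=\frac{1-w/2}U=\frac2\xi+O(\xi^{-3}\log\xi).
\]
This shows that $\phi/\xi^2\to a>0$. Now \eqref{Gint} gives $G=O(\xi^{-3}\log\xi)$. By \eqref{two}, $\psi^2+\xi\psi$ has a finite limit, and so does $\xi\psi$.
\end{proof}

\subsection{Solutions near the stagnation point}

Equation \eqref{E} can be written as
\begin{align}\label{EQ}
yf'-k(f-1)=Q(f):=-\frac{2(\sigma_0+1)}5\,\frac{(f-1)^2}f-\frac{2\sigma_0}5\,\frac{\gamma y+\delta T[f^{-2}]}f .
\end{align}
For a power series $f=1+\sum_{j\ge1}f_jy^j$ it reads $(j-k)f_j=R_j$. Here $R_j$, the coefficient of $y^j$ in $Q(f)$, depends only on $f_1,\dots,f_{j-1}$. Thus $R_j=R_j(k,\gamma,\delta)$ is defined and continuous for $k>j-1$. It is a polynomial in $(\gamma,\delta)$, and
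\begin{align}\label{hom}
R_j(k,\lambda\gamma,\lambda^2\delta)=\lambda^jR_j(k,\gamma,\delta)\qquad(\lambda\in\R).
\end{align}

Let $n\ge3$ be an integer and $|k-n|\le\frac23$. To pass through the resonance $k=n$ we use the Ecalle--Roussarie compensator \cite{Ro}
\[
\omega(y)=\frac{y^n-y^k}{n-k}\quad(k\ne n),\qquad \omega(y)=y^n\log y\quad(k=n),
\]
which solves $y\omega'-k\omega=y^n$. For $c\in\R$ we set
\[
P_n=1+\sum_{j=1}^{n-1}f_jy^j,\qquad f^\flat=P_n+R_n\omega+cy^k .
\]

\begin{lemma}[The local family]\label{lem-loc}
For small $y>0$, \eqref{EQ} has a unique solution with $f-f^\flat=O(y^{k+1/4})$. It depends continuously on $(k,\gamma,\delta,c)$, and $y(f-f^\flat)'=O(y^{k+1/4})$. Moreover:
\begin{enumerate}
\item If $k\ne n$, then $f=1+\sum_{1\le j<k+1/4}f_jy^j+Ay^k+O(y^{k+1/4})$ with $A=c+R_n/(k-n)$. The solution with a given $A$ is the same for both choices of $n$, when there are two.
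\item If $(k-n)c+R_n=0$, then $f$ is analytic at $0$, and $f(-y)$ is the solution with parameters $(k,-\gamma,\delta,(-1)^nc)$.
\item For $\lambda>0$, the function $f(\lambda y)$ is the solution with parameters $(k,\lambda\gamma,\lambda^2\delta,\lambda^kc+R_n\omega(\lambda))$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f$ and $\tilde f$ are $1+O(y)$ and $|f-\tilde f|\le My^\beta$ with $\beta\ge0$, then
\begin{align}\label{lip}
|Q(f)-Q(\tilde f)|\le CMy^{\beta+1}.
\end{align}
Put $q=y(f^\flat)'-k(f^\flat-1)=\sum_{j\le n}R_jy^j$. Then $Q(P_n)-q=O(y^{n+1})$. By \eqref{lip} with $\beta=\min(n,k)-\frac1{12}$, we get $Q(f^\flat)-q=O(y^{k+1/4})$.

For $e=f-f^\flat=O(y^{k+1/4})$, equation \eqref{EQ} is equivalent to
\[
e(y)=\int_0^1t^{-k-1}\big(Q(f^\flat+e)-q\big)(ty)\,dt .
\]
By \eqref{lip}, the right hand side is a contraction on a ball in the norm $\sup_{(0,y_0]}y^{-k-1/4}|e|$ if $y_0$ is small. This holds locally uniformly in the parameters. Existence, uniqueness and continuity follow, and the bound on $ye'$ comes from the equation.

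Statement (i) follows from uniqueness. So does (iii), because $\omega(\lambda y)=\lambda^n\omega(y)+\omega(\lambda)y^k$. In case (ii), $f^\flat=P_n+cy^n$ is a polynomial, and the same contraction works for holomorphic functions on a small disc. The statement on $f(-y)$ then follows from \eqref{hom} and uniqueness.
\end{proof}

For $\delta=1$ we continue this solution by \eqref{DS}, and call the result the \emph{orbit} $(k,\gamma,c)$. As $x\to-\infty$, it satisfies $(\xi,\psi,w,\sigma)\to(\xi_0,-\xi_0/2,2,\sigma_0)$ and $U\to0$. For fixed $n$, the parameters of the orbits of either type form an open set.

\subsection{The shooting argument}

We first exclude type $-$ for large positive $\gamma$.

\begin{lemma}[The case of large $\gamma$]\label{lem-top}
If $\gamma\ge2\sqrt{\sigma_0}$, then no orbit is of type $-$.
\end{lemma}

\begin{proof}
By \eqref{par}, the initial value of $\psi$ is $2\gamma\sqrt{6\sigma_0}>7\sigma_0$. We may assume that $w$ has a first zero $x_1$. Up to $x_1$ we have $\psi>7\sigma_0$ and $G>0$. Hence $w<2$ there, by Lemma~\ref{lem-inv}(i), and $\sigma\le\sigma_0$. At $x_1$, \eqref{w0} gives $U\psi\le12\sigma$, so that
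\[
E:=\psi-4\sigma U\ge\psi-48\sigma^2/\psi>0 .
\]
Also $\Phi(x_1)=\phi(x_1)>0$. As long as $w\le0$, $\Phi>0$ and $E>0$, we have $w+2\sigma>0$ and therefore
\[
E_x=U(w+2\sigma-6\sigma w)>0,\qquad \Phi_x=U\phi^2G>\tfrac12U\phi^2E>0 .
\]
Thus $\psi>E>0$ as long as $w\le0$. If $w$ becomes positive again, it stays positive by Lemma~\ref{lem-inv}(ii). So $\psi$ never vanishes.
\end{proof}

In the rest of this subsection we assume
\begin{align}\label{left}
\gamma\le0,\qquad k\ge200 .
\end{align}
Then $\xi>\xi_0\ge0$ along every orbit, and $\sigma_0\ge498$. We note that
\begin{align}\label{Uxi}
U\le\tfrac52\xi\qquad\text{as long as the orbit has not entered }\Sigma_+ .
\end{align}
Indeed, $\frac52\xi-U$ has a non-negative initial value and derivative $U(2-w)$. If it becomes negative, there is a point with $U>\frac52\xi$ and $w>2$. At that point $G>0$.

\begin{lemma}[A criterion for type $-$]\label{lem-shock}
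Assume \eqref{left}. If $\sigma\ge200$ and $\sigma(2-w)\ge2U^2$ at some point, then the orbit is of type $-$.
\end{lemma}

\begin{proof}
Put $p=2-w$, which is positive at the given point. While $p>0$, \eqref{Uxi} holds and gives $G\le\frac{12}5U$. While in addition $p\le3$, $\sigma>10$ and $\sigma p\ge2U^2$, we find
\[
p_x\ge-\tfrac45U^2+p(\sigma-1)\ge\tfrac12\sigma p=-\sigma_x,\qquad
\Big(\log\frac{U^2}{\sigma p}\Big)_x\le5-\frac\sigma2<0 .
\]
Hence $\sigma p\ge2U^2$ persists, $p$ grows exponentially, and $p+\sigma$ does not decrease. The orbit thus reaches a point with $w\le-1$ and $\sigma\ge197$.

At $w=-1$ we have $G<0$ and $w_x<-3(\sigma-1)$. So $w\le-1$ persists as long as $\sigma>1$. During this time $\sigma$ decays at least exponentially, and
\[
\Big(\log\frac\xi U\Big)_x\ge-w-\frac12\ge\frac{2-w}6=-\frac13(\log\sigma)_x .
\]
When $\sigma=\frac32$, we therefore have $\xi/U\ge\frac25(394/3)^{1/3}>2$. This means that $\psi<0$, so the orbit is in $\Sigma_-$.
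\end{proof}

\begin{lemma}[Bounds for critical orbits]\label{lem-bounds}
Assume \eqref{left}. Then $\sigma+\frac13U^2>9$ and $w>-1$ along every critical orbit.
\end{lemma}

\begin{proof}
Suppose that $\sigma+\frac13U^2\le9$ at $x_1$. Let $U_1=U(x_1)$, so that $U_1^2\le27$. We claim that
\[
\xi-\xi_0\le2U_1\quad\text{and}\quad U\le5U_1\qquad\text{for }x\le x_1 .
\]
If $\psi(x_1)\ge0$, then $\xi(x_1)\le2U_1$, and the claim follows from \eqref{Uxi}. If $\psi(x_1)<0$, then $\psi<0$ and $w>0$ for all $x\le x_1$, since otherwise the orbit would enter $\Sigma_-$. In this case $dU/d\xi>\frac12$, and the claim follows again.

By Lemma~\ref{lem-shock}, $d\sigma/d\xi>-U$ wherever $\sigma\ge200$. Integrating up to the first point with $\sigma=200$, we obtain $\sigma_0-200\le10U_1^2\le270$. This contradicts $\sigma_0\ge498$, and the first bound is proved.

At $w=-1$ it implies $w_x\le-\frac16U^2-3\sigma+3<0$. So the inequality $w\le-1$ would persist once it holds. It would then give $\psi\to-\infty$, contrary to Proposition~\ref{prp-far}.
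\end{proof}

\begin{proposition}[The critical orbit]\label{prp-shoot}
Assume \eqref{left} and $|k-n|\le\frac23$. There is exactly one value $c_*=c_*(k,\gamma)$ for which the orbit is critical. The orbit is of type $+$ for $c<c_*$ and of type $-$ for $c>c_*$. The function $c_*$ is continuous.
\end{proposition}

\begin{proof}
{\it Step 1: Large $|c|$.} Let $c\to\pm\infty$ and $\lambda=|c|^{-1/k}$. By Lemma~\ref{lem-loc}(iii), $f(\lambda y)$ converges to the solution $1\pm y^k+\cdots$ with $\gamma=\delta=0$. We evaluate at a small fixed $y$. This gives a point $x_1=x_1(c)$ on the orbit at which $\sigma>200$, and at which
\[
U\to0,\qquad \xi\to\xi_0,\qquad w\to w_\pm\qquad\text{with }w_+<2<w_- .
\]
For large positive $c$, Lemma~\ref{lem-shock} shows that the orbit is of type $-$.

Let $c$ be large and negative. While $w>2$, the functions $\sigma$ and $10U-\xi$ increase. Hence $G\ge\frac14(10U-\xi)\ge-\frac14\xi(x_1)$, and
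\[
\Big(\log\frac{w-2}U\Big)_x\ge\sigma-\frac12-\frac{\xi(x_1)}{12}\,\frac U{w-2}.
\]
The right hand side is positive at $x_1$ and therefore remains so. Thus $w>2$ on $[x_1,x_M)$, and the orbit is of type $+$ by Lemma~\ref{lem-inv}(iii).

{\it Step 2: Uniqueness.} Suppose that $f$ and $\tilde f$ are critical, with $c>\tilde c$. Put $S=\tilde f^{-2}-f^{-2}$. By Lemma~\ref{lem-loc}, $S>0$ and $DS>0$ for small $y$. As long as this remains true, we have $T[S]\ge3y^2S$. Subtracting the two equations \eqref{E} gives
\[
D(f^2-\tilde f^2)=\Big(2+\frac{2\sigma_0}{f+\tilde f}\Big)(f^2-\tilde f^2)+2\sigma_0T[S].
\]
Now $S=(f^2-\tilde f^2)f^{-2}\tilde f^{-2}$, $D\log f^{-2}=w-2$ and $\tilde f<f$. Using \eqref{back} and Lemma~\ref{lem-bounds}, we get
\[
\frac{DS}S\ge w+\tilde w-2+\sigma+6\sigma_0y^2f^{-4}>\sigma+\frac4{25}U^2-4>\frac{12}{25}\cdot9-4>0 .
\]
So $S$ is positive and increasing for all $y>0$. But $S\to0$ by Proposition~\ref{prp-far}, a contradiction.

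{\it Step 3: Conclusion.} The values of $c$ of the two types form disjoint, non-empty open sets. Their union misses a point because $\R$ is connected, and it misses only one by Step~2. Step~1 fixes the order of the two types. Since both types are open conditions in $(k,\gamma,c)$, the function $c_*$ is continuous.
\end{proof}

\subsection{Zeros of the resonance polynomials}

For an even integer $N\ge4$ we put $r_N(\delta):=R_N(N,1,\delta)$, and we allow $\delta$ to be complex. By \eqref{hom}, $r_N$ has degree at most $N/2$, and
\[
R_N(N,\gamma,1)=\gamma^Nr_N(\gamma^{-2}).
\]
Throughout this subsection $k=N$, and $\gamma=1$ in \eqref{E}. We bound $r_N$ from below at $\delta=0$ and from above on a small disc.

\begin{lemma}[Lower bound]\label{lem-low}
We have $|r_N(0)|\ge1$.
\end{lemma}

\begin{proof}
For $\delta=0$, comparing coefficients in \eqref{E} gives $f_1=(N-\frac45)/(N-1)>1$ and
\[
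(N-j)f_j=\Big(\frac j2-\frac25\Big)\sum_{0<i<j}f_if_{j-i}\qquad(2\le j<N).
\]
For $j=N$ the right hand side equals $-r_N(0)$. All $f_j$ with $j<N$ are positive. Moreover, $(N-2)f_2\ge\frac35$, and $(N-j)f_j\ge(j-1)f_{j-1}$ for $3\le j<N$. Hence $f_{N-1}\ge\frac35$ and $|r_N(0)|\ge(N-1)f_{N-1}\ge1$.
\end{proof}

As $N\to\infty$ we have $\eps\to0$, and \eqref{E} formally loses its viscous term. We now solve the limit equation. We also construct a coordinate $\zeta$ in which the homogeneous solution of the linearized problem behaves like $\zeta^N$.

\begin{lemma}[The inviscid solution]\label{lem-zeta}
There are $\delta_0>0$ and a function $I(\delta)=I_1\delta+I_2\delta^2+\cdots$, holomorphic near $\{|\delta|\le\delta_0\}$, with real coefficients and
\begin{align}\label{I12}
I_1>2,\qquad I_2<3,
\end{align}
such that the following holds for $|\delta|\le\delta_0$. There are holomorphic functions $y(\zeta)=e^{I(\delta)}\zeta+O(\zeta^2)$ and $\bar f_0(\zeta)$ on $\{|\zeta|<1\}$ with
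\[
\bar f_0=1+y+\delta T[\bar f_0^{-2}],\qquad y\frac d{dy}=\Lambda\,\zeta\frac d{d\zeta},
\]
where
\[
\Lambda:=\frac{1+\mu}{\bar f_0},\qquad \mu:=\frac{25}2\delta y^2\bar f_0^{-3}.
\]
The integrals in $T$ are taken along paths in the $\zeta$-disc. The functions $y$, $\bar f_0^{\pm1}$ and $\Lambda^{\pm1}$ are bounded on compact subs ets of the disc, uniformly in $\delta$.
\end{lemma}

\begin{proof}
We substitute $y=u/(1-u)$ and $\bar f_0=g(u)/(1-u)$. The equation becomes $g=1+\delta\mathcal T[g^{-2}]$, where
\begin{align}\label{calT}
\mathcal T[S](u)=\frac{25}4u^2(1-u)S(u)-6(1-u)\int_0^u\frac{sS(s)}{1-s}\,ds-\frac u4\int_0^uS(s)\,ds .
\end{align}
The domain $\Omega=\{|u|<2,\ u\neq1,\ |\arg(1-u)|<3\pi/4\}$ is star-shaped with respect to $0$. In it, $|1-u|\le C|1-tu|$ for $t\in[0,1]$. Hence
\[
|\mathcal T[S](u)|\le C|u|^2\sup_\Omega|S|
\]
for bounded holomorphic $S$. For small $|\delta|$, the contraction principle gives a solution $g$ on $\Omega$ which is holomorphic in $(u,\delta)$ and satisfies $|g-1|\le C|\delta||u|^2$. We have $\mu=\frac{25}2\delta u^2(1-u)g^{-3}$, and we define
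\begin{align}\label{defI}
J(u)=\int_0^u\Big(\frac{1+\mu}g-1\Big)\frac{ds}s,\qquad I(\delta)=J(1),\qquad \zeta=ue^{J(u)-J(1)} .
\end{align}
Then $y\frac d{dy}\log\zeta=\Lambda$. The inequalities \eqref{I12} are verified in the Appendix.

It remains to invert $u\mapsto\zeta$. On $\Omega$ we have $|J'|\le C|\delta|$ and $|J(u)-J(1)|\le C|\delta||1-u|$. For $|\zeta|<1$, the closed disc $\{|u-\zeta|\le\frac12|1-\zeta|\}$ lies in $\Omega$. If $\delta_0$ is small, $u\mapsto\zeta e^{J(1)-J(u)}$ is a contraction of this disc into itself. Its fixed point $u(\zeta)$ is holomorphic in $\zeta$, with $u(0)=0$ and $|1-u|\ge\frac12|1-\zeta|$. This proves the remaining assertions.
\end{proof}

\begin{lemma}[Upper bound]\label{lem-up}
For each $\rho\in(0,1)$ and all sufficiently large $N$,
\[
|r_N(\delta)|\le\rho^{-N}e^{-N\Re I(\delta)}\qquad\text{for all }|\delta|\le\delta_0 .
\]
\end{lemma}

\begin{proof}
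Fix $\rho'\in(\rho,1)$. We regard all functions as functions of $\zeta$, and we use the algebra norm $\|e\|=\sum_n|e_n|\rho^n$ for $e=\sum_ne_n\zeta^n$. By Cauchy's estimates it is controlled by the supremum on $\{|\zeta|\le\rho'\}$. All constants below are uniform in $\delta$.

\smallskip
{\it Step 1: An approximate solution.} We insert $\bar f=\bar f_0+\eps\bar f_1+\dots+\eps^m\bar f_m$ into \eqref{E}, where $m$ is chosen later. At order $\eps^j$ with $j\ge1$, we obtain an equation for $\bar f_j$ with left hand side
\[
(1+\mu)\bar f_j-2\delta\Big(6\int_0^\zeta y\bar f_0^{-3}\bar f_j\,dy+\frac y4\int_0^\zeta\bar f_0^{-3}\bar f_j\,dy\Big).
\]
Its right hand side is a holomorphic function determined by $\bar f_0,\dots,\bar f_{j-1}$. Since $1+\mu\ne0$, this linear Volterra equation has a holomorphic solution on the unit disc, with locally uniform bounds. At $\zeta=0$, \eqref{E} reduces to $f+\eps f^2=1+\eps$, so that $\bar f(0)=1$.

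Let $\mathcal N(f)=N(f-1)+Q(f)$, so that \eqref{EQ} reads $y\,df/dy=\mathcal N(f)$. Since $\eps^{-1}=\frac52N-2$, we have
\[
\big\|y\,d\bar f/dy-\mathcal N(\bar f)\big\|\le C_mN^{-m}.
\]

{\it Step 2: The equation for the error.} The derivative of $\mathcal N$ at $\bar f$ consists of two integral terms of size $O(N)$ and of multiplication by
\[
\frac25\Big(1+\sigma_0\frac{1+\eps+y+\delta T[\bar f^{-2}]}{\bar f^2}+\frac{25}2\sigma_0\delta y^2\bar f^{-4}\Big)=N\Lambda+O(1).
\]
This multiplier equals $N$ at $\zeta=0$, and $\Lambda(0)=1$. For $e(0)=0$ we can therefore write
\begin{align}\label{err}
\Lambda^{-1}\Big(y\frac d{dy}(\bar f+e)-\mathcal N(\bar f+e)\Big)=\zeta\frac{de}{d\zeta}-Ne-\mathcal Ke-\mathcal R(e),
\end{align}
where
\[
\mathcal Ke=\beta_0e+N\sum_{i=1}^2\alpha_i\int_0^\zeta\beta_ie\,d\zeta,\qquad \beta_0(0)=0 .
\]
The functions $\alpha_i,\beta_i$ are bounded on $\{|\zeta|\le\rho'\}$. The bound is independent of $m$, provided that $N$ is large depending on $m$.

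The term $\mathcal R(e)$ collects the residual from Step~1 and the terms that are at least quadratic in $e$. Its $n$-th coefficient depends only on $e_1,\dots,e_{n-1}$, and
\begin{align}\label{Rbd}
\|\mathcal R(e)\|\le CN\|e\|^2+C_mN^{-m}\qquad\text{for }\|e\|\le1/C .
\end{align}

Now let $e$ be the Taylor polynomial in $\zeta$ of degree $N-1$ of $P_N-\bar f$. Changing the coefficient of $y^N$ in $f$ does not affect that of $y\,df/dy-\mathcal N(f)$, because $k=N$. By the definition of $R_N$, the left hand side of \eqref{err} is thus $-r_N(\delta)y^N+O(y^{N+1})$. Hence
\begin{align}\label{rec}
\begin{gathered}
(n-N)e_n=(\mathcal Ke+\mathcal R(e))_n\quad(1\le n<N),\\
r_N(\delta)e^{NI(\delta)}=(\mathcal Ke+\mathcal R(e))_N .
\end{gathered}
\end{align}

{\it Step 3: A polynomial bound for the linear part.} For $1\le j<N$, put $\kappa_{nj}=\rho^{n-j}|(\mathcal K\zeta^j)_n|$. This vanishes for $n\le j$. Integration of $\zeta^i$ with $i\ge j$ gains a factor at most $1/j$. Cauchy's estimates therefore give
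\[
\sum_n(1+n-j)\kappa_{nj}\le CN/j .
\]
For $j<n<N$ we have $N-j\le(N-n)(1+n-j)$. The strictly lower triangular matrix $M=(\kappa_{nj}/(N-n))_{1\le n,j<N}$ thus has column sums at most
\[
d_j:=\frac{CN}{j(N-j)}=\frac Cj+\frac C{N-j}.
\]
The column sums $\tau_j\ge1$ of the non-negative matrix $(1-M)^{-1}$ satisfy $\tau_j=1+\sum_{n>j}M_{nj}\tau_n$. By downward induction in $j$,
\[
\max_j\tau_j\le\prod_{j<N}(1+d_j)\le N^{C_1},
\]
with $C_1$ independent of $m$.

{\it Step 4: Conclusion.} Choose $m\ge2C_1+3$, and let $t_n=\sum_{j\le n}|e_j|\rho^j$. By \eqref{Rbd}, \eqref{rec} and Step~3,
\[
t_n\le N^{C_1}\big(CNt_{n-1}^2+C_mN^{-m}\big)
\]
for $n<N$, as long as $t_{n-1}\le1/C$. Since $t_0=0$, induction gives $t_n\le N^{-C_1-2}$ for all $n<N$ when $N$ is large. Then $\|\mathcal Ke+\mathcal R(e)\|\le1$, and the last identity in \eqref{rec} proves the lemma.
\end{proof}

The two bounds agree on the exponential scale at $\delta=0$. As in the classical theorems of Jentzsch and Szeg\H o on zeros of partial sums, this determines moments of the zeros.

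\begin{proposition}[Non-real zeros]\label{prp-zeros}
For every even $N\ge4$, the function $\gamma\mapsto R_N(N,\gamma,1)$ is an even polynomial of degree $N$. There is $\theta\in(0,\frac12)$ such that, for all large even $N$, it has at most $(\frac12-\theta)N$ negative zeros.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-low}, there are $s_1,\dots,s_{N/2}\in\mathbb C$ with
\[
r_N(\delta)=r_N(0)\prod_i(1-s_i\delta),\qquad R_N(N,\gamma,1)=r_N(0)\prod_i(\gamma^2-s_i).
\]
It suffices to show that at least $\theta N$ of the $s_i$ are not real. On the circle $|\delta|=\delta_0$ we consider
\[
\ell_N(\delta)=\frac1N\sum_i\log|1-s_i\delta|+\Re I(\delta).
\]
The mean of $\ell_N$ is non-negative by Jensen's formula. By Lemmas~\ref{lem-low} and~\ref{lem-up}, $\limsup_N\sup\ell_N\le0$. Hence $\ell_N\to0$ in $L^1$ of the circle.

Put $\tilde s_i=s_i$ if $|s_i|\delta_0\le1$, and $\tilde s_i=1/(\bar s_i\delta_0^2)$ otherwise. Then $|\tilde s_i|\le1/\delta_0$, and $\tilde s_i$ is real exactly when $s_i$ is. On the circle,
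\[
\log|1-s_i\delta|=\log^+(|s_i|\delta_0)-\Re\sum_{j\ge1}\frac{(\tilde s_i\delta)^j}j .
\]
The first two non-constant Fourier coefficients of $\ell_N$ thus give
\[
\frac1N\sum_i\tilde s_i\to I_1,\qquad \frac1N\sum_i\tilde s_i^{\,2}\to2I_2 .
\]
Suppose that only $o(N)$ of the $s_i$ are non-real along a subsequence. Then the same limits hold for the sums over the real ones. These sums have at most $N/2$ terms, so the Cauchy--Schwarz inequality yields $I_1^2\le I_2$. This contradicts \eqref{I12}.
\end{proof}

\subsection{Matching at the stagnation point}

From now on $\delta=1$. For $k\ge200$ and $\gamma\le0$ we choose $n$ with $|k-n|\le\frac23$ and define
\begin{align}\label{defB}
B(k,\gamma):=\frac{\sin\pi k}{k-n}\Big((k-n)c_*(k,\gamma)+R_n(k,\gamma,1)\Big).
\end{align}
The first factor is extended continuously to $k=n$, and it does not vanish. For $k\ne n$, $B$ is $\sin\pi k$ times the coefficient $A$ of the critical orbit. By Lemma~\ref{lem-loc}(i) and Proposition~\ref{prp-shoot}, $B$ is therefore independent of $n$ and continuous. For even $n$ we have $B(n,\gamma)=\pi R_n(n,\gamma,1)$.

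At a zero of $B$, Lemma~\ref{lem-loc}(ii) shows that the critical orbit is analytic at $y=0$. Its continuation to $y<0$ is the reflection of the orbit
\begin{align}\label{refl}
\big(k,-\gamma,(-1)^nc_*(k,\gamma)\big).
\end{align}
If the orbit \eqref{refl} is critical too, we obtain a profile. Indeed, Proposition~\ref{prp-far} gives \eqref{far} at both ends. Analyticity in $\xi$ follows from \eqref{back} near $\xi_0$, and from \eqref{DS} elsewhere.

\begin{proposition}[Winding number]\label{prp-wind}
Let $200\le K<N$ be even integers. Suppose that there is no profile with $K\le k\le N$. Then $R_N(N,\cdot,1)$ has at least $N/2-K-3$ negative zeros.
\end{proposition}

\begin{proof}
Let $\Gamma=4\sqrt N$, and let $Z$ be the zero set of $B$ in the rectangle $\mathcal Q=[K,N]\times[-\Gamma,0]$. By assumption $Z=Z_+\cup Z_-$, where $Z_\pm$ consists of the points at which the orbit \eqref{refl} is of type $\pm$. These sets are disjoint and relatively open in $Z$, hence compact. We choose a continuous function $\chi$ on $\mathcal Q$ with $\pm\chi>0$ on $Z_\pm$.

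The map $(B,\chi)$ has no zero in $\mathcal Q$, so its winding number along $\partial\mathcal Q$ is zero. We compute this number from the crossings of the ray $\{B=0,\ \chi<0\}$. Thus we go around $\partial\mathcal Q$ and add the sign changes of $B$ at points of $Z_-$, counted as $+1$ or $-1$ according to their direction. As we shall see, $Z_-\cap\partial\mathcal Q$ is finite.

\smallskip
{\it The edge $\gamma=-\Gamma$.} Here $\Gamma\ge2\sqrt{\sigma_0}$. By Lemma~\ref{lem-top}, this edge does not meet $Z_-$.

\smallskip
{\it The edge $\gamma=0$.} If $n$ is even and $B(k,0)=0$, then \eqref{refl} is the critical orbit itself, and we have a profile. So $B(k,0)\ne0$ in this case. In particular, $B$ does not vanish at the two ends of the edge.

If $n$ is odd, then $R_n(k,0,1)=0$ by \eqref{hom}, and
\[
B(k,0)=c_*(k,0)\sin\pi k .
\]
Moreover, $c_*(k,0)\ne0$, since otherwise \eqref{refl} would again be the critical orbit. Hence $B(\cdot,0)$ vanishes exactly at the $(N-K)/2$ odd integers, and it changes sign at each of them.

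At an odd integer $n$, the orbit \eqref{refl} has $c=-c_*$. By Proposition~\ref{prp-shoot}, it is of type $-$ exactly when $c_*(n,0)<0$. This is the case exactly when $B(\cdot,0)$ passes from negative to positive values as $k$ increases. So all points of $Z_-$ on this edge count with the same sign. The directions of consecutive sign changes alternate, and hence there are at least $\frac14(N-K)-\frac12$ such points.

\smallskip
{\it The edges $k=K$ and $k=N$.} On these edges $B$ is a non-zero polynomial in $\gamma$. Let $m_K$ and $m_N$ be the numbers of its negative zeros, and note that $m_K\le K/2$. The sign changes again alternate in direction. The two edges therefore contribute at most $\frac12(m_K+1)$ and $\frac12(m_N+1)$ in absolute value.

\smallskip
Since the total is zero, we conclude that
\[
\frac{N-K}4-\frac12\le\frac{m_N+1}2+\frac{K/2+1}2 .
\]
This is the assertion.
\end{proof}

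\begin{proof}[Proof of Theorem~\ref{thm}]
Let $r\in(0,1]$, and let $K$ be the least even integer with $K\ge\max(200,1/r)$. Let $N$ be the least even integer such that $\theta N>K+3$ and the bound of Proposition~\ref{prp-zeros} holds. Then $K<N\le C/r$ for an absolute constant $C$.

If there were no profile with $K\le k\le N$, Propositions~\ref{prp-zeros} and~\ref{prp-wind} would give
\[
\frac N2-K-3\le\Big(\frac12-\theta\Big)N,
\]
contrary to the choice of $N$. So such a profile exists. Its thinning rate $\phi_0=1/(15k-12)$ lies between $1/(15N)\ge r/(15C)$ and $1/K\le r$.
\end{proof}

\appendix
\section{The coefficients $I_1$ and $I_2$}

We prove \eqref{I12}. The solution of $g=1+\delta\mathcal T[g^{-2}]$ has the expansion $g=1+\delta g_1-2\delta^2\mathcal T[g_1]+O(\delta^3)$, where
\[
g_1=\mathcal T[1]=\frac{25}4u^2(1-u)-6(1-u)L(u)-\frac{u^2}4,\qquad L(u)=-\log(1-u)-u .
\]
Inserting this into \eqref{defI}, we get
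\[
I_1=\frac{25}{12}-\int_0^1\frac{g_1}u\,du,\qquad
I_2=\int_0^1\Big(\frac{g_1^2+2\mathcal T[g_1]}u-50u(1-u)g_1\Big)du .
\]
We have $\int_0^1(1-u)L\,du/u=\frac{\pi^2}6-\frac32$ and $\int_0^1u(1-u)^2L\,du=\frac{11}{720}$. Hence
\[
\int_0^1\frac{g_1}u\,du=\frac{119}{12}-\pi^2,\qquad
\int_0^1u(1-u)g_1\,du=\frac5{48}-\frac{11}{120}-\frac1{80}=0 .
\]
In particular, $I_1=\pi^2-\frac{47}6>2$.

On $[0,1)$ we have $\frac12u^2\le L\le\frac12u^2+u^3/(3(1-u))$, and therefore
\[
-\tfrac94u^3\le g_1\le3u^2(1-u).
\]
We use these bounds in \eqref{calT}, together with $1-u\le1-s$ for $s\le u$. This gives
\[
g_1^2\le9u^4(1-u)^2+\tfrac{81}{16}u^6,\qquad
\mathcal T[g_1]\le\tfrac{75}4u^4(1-u)^2+3u^5 .
\]
Since $\int_0^1u^3(1-u)^2du=\frac1{60}$, we conclude that
\[
I_2\le\frac3{20}+\frac{27}{32}+2\Big(\frac5{16}+\frac35\Big)<3 .
\]

\end{document}
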